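# Mapping Cones and the Transfer of $A_\infty$-Bialgebra Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Saneblidze–Umble transfer theorem for $A_\infty$-bialgebras over a commutative ring. We deduce both existence and uniqueness from the acyclicity of one mapping cone. We obtain morphisms, composites and homotopies from the contractibility of cubes, without framed matrices or bimultiplihedra. We also show that the version of the theorem for free resolutions fails without a hypothesis on tensor powers, and we prove it under that hypothesis.

**Contents.** 1. Introduction. 2. Algebraic and Combinatorial Tools. 3. $A_\infty$-Bialgebras and Their Morphisms. 4. The Transfer of $A_\infty$-Structure. 5. Applications and Examples.

## 1. Introduction

Let $R$ be a commutative ring with unity, and let $g:A\to B$ be a map of $\mathbb Z$-graded chain complexes over $R$. Consider the condition

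$$
u\mapsto g^{\otimes n}u\ \text{ is a homology isomorphism }\ Hom(A^{\otimes m},A^{\otimes n})\to Hom(A^{\otimes m},B^{\otimes n})\ \text{ for all } m,n\ge1. \tag{H}
$$

Saneblidze and Umble [13], continuing [14], define $A_\infty$-bialgebras by means of polytopes $KK_{n,m}$ and their morphisms by means of polytopes $JJ_{n,m}$. We prove their transfer theorem [13, §11, Theorem 5]:

**Theorem 1.** *Let $(B,\beta)$ be an $A_\infty$-bialgebra, and let $g:A\to B$ satisfy* (H).

(i) (Existence) *There are an $A_\infty$-bialgebra structure $\alpha$ on $A$ and a morphism $G:(A,\alpha)\Rightarrow(B,\beta)$ extending $g$.*

(ii) (Uniqueness) *Let $(\alpha,G)$ be any such pair, and let $\bar G:(A,\bar\alpha)\Rightarrow(B,\beta)$ extend a map $\bar g$ chain homotopic to $g$. Then there are an isomorphism $\Phi:(A,\bar\alpha)\Rightarrow(A,\alpha)$ extending $\mathbf 1_A$ and a homotopy $T:\bar G\simeq G\circ\Phi$.*

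The main result announced in [13], its Theorem 6, is the case in which $A$ is a free resolution of $B$. It is deduced from the assertion that (H) then holds automatically. That assertion is false, and so is Theorem 6 as stated (Example 2). Corollary 1 proves it whenever the maps $g^{\otimes n}$ are homology isomorphisms. This covers every $B$ over a field and every bounded below flat $B$ over any ring.

The inductive approach to transfer is due to Kadeishvili [7], and Petersen [12] develops it for homotopy algebras under a hypothesis like (H). The existence proof in [13], repeated in [15], is of this kind. Ours is the same induction, with the three choices made at each step merged into one. The larger simplification is that uniqueness becomes a second instance of that step. In (i) the unknowns are pairs of components of $(\alpha,G)$, and in (ii) they are pairs of components of $(\Phi,T)$. In both cases the equations say that the pair bounds a known cycle in the mapping cone of (H). The uniqueness argument in [13] is carried out only for two inputs and one output, and the composite and homotopy in its statement are not defined there. We define both in Section 3.

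For $A_\infty$-algebras, uniqueness is treated in [9] and [10]. Hoffbeck, Leray and Vallette [6] prove a transfer theorem for properads in characteristic zero. Fresse [5] proves one for cofibrant PROPs, with zigzags of strict maps in place of $G$. Our cylinders are the PROP analogues of those of Baues and Lemaire [2], Fresse [4] and Muro [11]. Our inductive construction of morphism relations follows Markl's method for operads [8].

From [13] we take only the definitions of the objects in the theorem, and of these we use only the general form recorded in Section 3. Proposition 1 constructs morphism relations directly, so the theory does not depend on $JJ$. Theorem 1 holds for every choice of such relations, including the one given by $JJ$.

## 2. Algebraic and Combinatorial Tools

Differentials have degree $-1$, the Koszul sign rule is in force, and $\nabla u=du-(-1)^{|u|}ud$.

### 2.1. Systems and Their Solutions

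A *symbol* has a degree, $m\geq1$ ordered inputs of one color, and $n\ge1$ ordered outputs of one color. The colors are $A$ and $B$. The *free PROP* on a set of symbols consists of the $R$-linear combinations of formal expressions built from symbols and identities by composition, tensor product and permutation of factors.

It has a basis, determined up to signs, of directed graphs without directed cycles. The input and output legs of a graph are numbered, its vertices are labeled by symbols, the edges at each vertex are ordered, and colors match along edges. Such a graph has no nontrivial automorphism. Indeed, an automorphism fixing an edge fixes the adjacent vertices and all their edges, and every vertex is connected to a leg.

A *system* is a free PROP with a derivation $\partial$ of degree $-1$ such that $\partial^2=0$. A *solution* assigns to each symbol a multilinear map of the indicated type and degree, in such a way that $\partial$ becomes $\nabla$. It suffices to check both conditions on symbols.

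**Lemma 1.** *Let $\mathcal P$ be a system containing a cycle $g:A\to B$ of degree $0$. Let $\mathcal P'$ be a system obtained by adjoining symbols $u:A^{\otimes m}\to A^{\otimes n}$ and $v:A^{\otimes m}\to B^{\otimes n}$ with*

$$\partial u=z,\qquad \partial v=g^{\otimes n}u-w,\qquad z,w\in\mathcal P .$$

*Then every solution of $\mathcal P$ in which $g$ satisfies* (H) *extends to $\mathcal P'$.*

*Proof.* The mapping cone of the map in (H) is acyclic, and its differential is

$$D(u,v)=(\nabla u,\ g^{\otimes n}u-\nabla v).$$

Since $\partial^2=0$, we have $\partial z=0$ and $\partial w=g^{\otimes n}z$ in $\mathcal P$. The values of $z$ and $w$ therefore satisfy $D(z,w)=0$. Choose $(u,v)$ with $D(u,v)=(z,w)$. ∎

### 2.2. Cylinders

A system is *ranked* if each symbol $u$ has a nonnegative integer rank and $\partial u$ involves only symbols of lower rank.

Let $X$ be a set of symbols of a ranked system $\mathcal P$. Replace each $u\in X$ by symbols $u^0,u^1,u^I$ of degrees $|u|,|u|,|u|+1$, each with the inputs, outputs and rank of $u$. A system $\mathcal P'$ on the resulting symbols is a *cylinder on $X$* if:

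(a) modulo expressions in symbols of lower rank, $\partial u^I=u^1-u^0$ and every other symbol is a cycle;

(b) the *collapse* $\rho:\mathcal P'\to\mathcal P$ commutes with $\partial$. Here $\rho u^0=\rho u^1=u$, $\rho u^I=0$, and $\rho$ fixes the other symbols.

**Lemma 2.** *The kernel of the collapse is acyclic.*

*Proof.* Let $\Gamma$ be a graph of $\mathcal P$ with $r$ vertices labeled in $X$. Let $V_\Gamma$ be spanned by the graphs obtained by giving each of these vertices a superscript $0$, $1$ or $I$. Then $\mathcal P'=\bigoplus V_\Gamma$. Since $\Gamma$ has no automorphisms, the basis of $V_\Gamma$ corresponds to the cells of $[0,1]^r$.

Write $\partial=\partial_0+\partial_1$, where the derivation $\partial_0$ sends $u^I$ to $u^1-u^0$ and kills the other symbols. Up to a shift, $(V_\Gamma,\partial_0)$ is the cellular chain complex of the cube, and $\rho:V_\Gamma\to R\Gamma$ is its augmentation. Thus $\ker\rho$ is the direct sum of the $\partial_0$-acyclic complexes $V_\Gamma\cap\ker\rho$.

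Define the *size* of a graph to be the sequence counting its vertices of each rank. Compare two sizes at the highest rank where they differ. This is a well-ordering, and $\partial_1$ strictly lowers size by (a).

Let $z\in\ker\rho$ be a nonzero cycle. Its component of largest size is a $\partial_0$-cycle, so it equals $\partial_0w$ for some $w\in\ker\rho$ of that size. Then $z-\partial w$ is a cycle in $\ker\rho$ involving only smaller sizes. By induction, $z$ bounds in $\ker\rho$. ∎

## 3. $A_\infty$-Bialgebras and Their Morphisms

### 3.1. The Structure Relations

Throughout, $x=(m,n)$ is a pair of positive integers and $k=m+n-2$ is its *weight*. A symbol with subscript $x$ has $m$ inputs, $n$ outputs and weight $k$.

An *$A_\infty$-bialgebra* is a solution of the system $\mathcal H$ with symbols $\theta_x$ of degree $k-1$, for $k\geq 1$, and differential

$$\partial\theta_x=P_x(\theta). \tag{3.1}$$

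Here $P_x$ is the cellular boundary of $KK_{n,m}$, with each matrix product of [13] read as a composite of tensor products and permutations. Beyond the fact that $\mathcal H$ is a system, we use only that $P_x$ involves symbols of weight less than $k$.

Take copies $\alpha$ and $\beta$ of $\theta$, colored $A$ and $B$, each satisfying (3.1). Adjoin a family $G$ of symbols $g_x:A^{\otimes m}\to B^{\otimes n}$ of degree $k$, for $k\ge0$. Write $g=g_{(1,1)}$, and set

$$\partial g=0,\qquad \partial g_x=g^{\otimes n}\alpha_x-\beta_x\,g^{\otimes m}+Q_x(\alpha,\beta,G)\quad(k\ge1). \tag{3.2}$$

**Definition 1.** Equations (3.2) are *morphism relations* if:

(M1) $Q_x$ involves only symbols of weight less than $k$;

(M2) $\partial^2=0$;

(M3) $Q_x$ vanishes when $\alpha=\beta$, $g=\mathbf 1$, and the other components of $G$ are zero.

Denote the resulting system by $\mathcal M$. A solution is a *morphism* $G:(A,\alpha)\Rightarrow(B,\beta)$ *extending* $g$. As in [13], it is an *isomorphism* if $g$ is an isomorphism.

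Condition (M3) says that the identity is a morphism. The definition in [13] has the form (3.2), once the top cell of the subdivided cylinder $JJ_{n,m}=KK_{n,m}\times I$ is suitably oriented. The two ends give the two displayed terms. The lateral facets give $Q_x$; each is a monomial in symbols of lower weight that contains a component of $G$ other than $g$.

**Proposition 1.** *Morphism relations exist.*

*Proof.* Suppose they have been defined in weights less than $k$. Let $\mathcal M_{<k}$ be the resulting system. By (M3), there is a chain map $\rho:\mathcal M_{<k}\to\mathcal H$ that forgets colors, sends $\alpha$ and $\beta$ to $\theta$, sends $g$ to $\mathbf 1$, and kills the other $g_y$. We claim that its kernel is acyclic on expressions with inputs colored $A$ and outputs colored $B$.

A graph of this type is obtained from a unique graph $\Gamma$ of $\mathcal H$ as follows. Replace each vertex $\theta_y$ by $\beta_y$, $\alpha_y$ or $g_y$; record these choices as $0$, $1$ and $I$, respectively. Then insert $g$ on every edge or leg that starts with color $A$ and ends with color $B$. The only restriction is that no edge may start with $B$ and end with $A$. The allowed choices are therefore the cells of

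$$Y_\Gamma=\{\,s\in[0,1]^{\mathrm{Vert}(\Gamma)}:\ s_p=1\text{ or }s_q=0\text{ for each edge }p\to q\,\}.$$

This is the familiar cube complex of a poset [1]. It is contractible: slide the coordinates to $1$ one at a time, treating each vertex after all its predecessors. The first two terms of $\partial g_y$ give the cellular boundary of $Y_\Gamma$. All other terms of $\partial$ lower the size of $\Gamma$, with weight as rank. The proof of Lemma 2, with $Y_\Gamma$ in place of the cube, now proves the claim.

For $x$ of weight $k$, the element $P_x(\beta)g^{\otimes m}-g^{\otimes n}P_x(\alpha)$ is a cycle in $\ker\rho$. Choose $Q_x\in\ker\rho$ with this boundary. Then (M1)–(M3) hold for $x$. ∎

From now on, fix any morphism relations. Rank $\mathcal M$ by giving $\alpha_x$ and $\beta_x$ rank $2k-1$ and giving $g_x$ rank $2k$.

### 3.2. Composites and Homotopies Defined

Adjoin to $\mathcal M$ a second structure $\bar\alpha$ on $A$ and a morphism $\Phi:(A,\bar\alpha)\Rightarrow(A,\alpha)$ extending $\mathbf 1$. Thus

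$$\partial\phi_x=\bar\alpha_x-\alpha_x+Q_x(\bar\alpha,\alpha,\Phi)\qquad(k\ge1). \tag{3.3}$$

By (M1)–(M3), the resulting system $\mathcal C$ is a cylinder on $\{\alpha_x\}$. Its collapse sends $\bar\alpha_x$ to $\alpha_x$ and $\phi_x$ to $0$. Likewise, the subsystem $\mathcal C_{<k}$ on the symbols of weight less than $k$ is a cylinder over $\mathcal M_{<k}$.

**Proposition 2.** *There are elements $C_x\in\mathcal C_{<k}$, killed by the collapse, such that the family $F$ given by*

$$f_{(1,1)}=g,\qquad f_x=g_x+g^{\otimes n}\phi_x+C_x\quad(k\ge 1) \tag{3.4}$$

*satisfies in $\mathcal C$ the relations of a morphism $(A,\bar\alpha)\Rightarrow(B,\beta)$.*

*Proof.* Assume this in weights less than $k$. The required boundary of $f_x$ is

$$g^{\otimes n}\bar\alpha_x-\beta_xg^{\otimes m}+Q_x(\bar\alpha,\beta,F),$$

which is a cycle by (M2) and the induction hypothesis. Subtracting $\partial(g_x+g^{\otimes n}\phi_x)$ leaves the cycle

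$$Q_x(\bar\alpha,\beta,F)-Q_x(\alpha,\beta,G)-g^{\otimes n}Q_x(\bar\alpha,\alpha,\Phi)\ \in\ \mathcal C_{<k}.$$

Under the collapse the first two terms cancel, and the third vanishes by (M3). By Lemma 2, this cycle equals $\partial C_x$ for some $C_x\in\mathcal C_{<k}$ killed by the collapse. ∎

Next, adjoin to $\mathcal M$ a second morphism $\bar G:(A,\alpha)\Rightarrow(B,\beta)$ and a family $T$ of symbols $t_x:A^{\otimes m}\to B^{\otimes n}$ of degree $k+1$, for $k\ge 0$. Give $\bar g_x$ and $t_x$ rank $2k$.

**Proposition 3.** *There are expressions $S_x$ in the symbols of rank less than $2k$, with $S_{(1,1)}=0$, such that*

$$\partial t_x=g_x-\bar g_x-S_x(\alpha,\beta,G,\bar G,T) \tag{3.5}$$

*defines a cylinder $\mathcal I$ on $\{g_x\}$.*

*Proof.* Assume that the symbols of rank less than $2k$ form a cylinder over the corresponding subsystem of $\mathcal M$. Then $\partial g_x-\partial\bar g_x$ is a cycle in that cylinder and is killed by the collapse. By Lemma 2, it equals $\partial S_x$ for some $S_x$ killed by the collapse. With (3.5) we have $\partial^2t_x=0$ and $\rho\,\partial t_x=0$, as required. ∎

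**Definition 2.** The *composite* $G\circ\Phi$ is the morphism $F$ of (3.4). A *homotopy* $T:\bar G\simeq G$ is a solution of (3.5).

Thus $G\circ\mathbf 1=G$, and homotopy has its usual meaning of a map out of a cylinder, here relative to the two $A_\infty$-bialgebra structures. Theorem 1 holds for every choice of the $C_x$ and $S_x$.

**Example 1.** For $x=(2,1)$ we have $Q_x=C_x=0$. Writing $t=t_{(1,1)}$, we may take

$$S_x=t\,\alpha_x-\beta_x(t\otimes g+\bar g\otimes t).$$

Up to sign conventions, (3.5) is then the classical relation for a homotopy of $A_\infty$-algebra maps.

## 4. The Transfer of $A_\infty$-Structure

*Proof of Theorem 1.* (i) We are given a solution of the subsystem of $\mathcal M$ on the symbols $\beta$ and $g$. Adjoin the pairs $(u,v)=(\alpha_x,g_x)$ one at a time, in order of increasing weight. By (3.1), (3.2) and (M1), each step has the form in Lemma 1, with

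$$z=P_x(\alpha),\qquad w=\beta_xg^{\otimes m}-Q_x(\alpha,\beta,G).$$

Hence the solution extends to $\mathcal M$.

(ii) Adjoin to $\mathcal C$ symbols for a morphism $\bar G:(A,\bar\alpha)\Rightarrow(B,\beta)$, and symbols $t_x$ with

$$\partial t_x=f_x-\bar g_x-S_x(\bar\alpha,\beta,F,\bar G,T),\qquad F=G\circ\Phi .$$

By Proposition 2, substituting $(\bar\alpha,F)$ for $(\alpha,G)$ in $\mathcal I$ commutes with $\partial$. Hence $\partial^2t_x=0$, and we obtain a system.

We are given a solution of its subsystem on $\alpha,\bar\alpha,\beta,G,\bar G$ and $t_{(1,1)}$, the last being a chain homotopy from $\bar g$ to $g$. Adjoin the pairs $(u,v)=(\phi_x,t_x)$ one at a time, in order of increasing weight. By (3.3) and (3.4), we have $\partial\phi_x=z$ and $\partial t_x=g^{\otimes n}\phi_x-w$, where

$$z=\bar\alpha_x-\alpha_x+Q_x(\bar\alpha,\alpha,\Phi),\qquad w=\bar g_x-g_x-C_x+S_x(\bar\alpha,\beta,F,\bar G,T).$$

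These involve components of $\Phi$ and $T$ only in weights less than $k$. Lemma 1 therefore applies at every step and produces $\Phi$ and $T$. Since $\Phi$ extends $\mathbf 1_A$, it is an isomorphism. ∎

## 5. Applications and Examples

A complex is *semifree* if it is the union of subcomplexes $0=A^{(0)}\subset A^{(1)}\subset\cdots$ whose successive quotients are free with zero differential. The following are semifree:

- bounded below complexes of free modules;
- free graded modules with zero differential;
- the perturbed free resolutions $(RH,d+h)$ of [13], filtered by resolution degree.

Tensor products of semifree complexes are semifree. If $A$ is semifree, then $Hom(A,-)$ and $A\otimes-$ preserve homology isomorphisms [3, §6].

**Corollary 1.** *Let $B$ be an $A_\infty$-bialgebra, let $A$ be semifree, and let $g:A\to B$ be a homology isomorphism. Both conclusions of Theorem 1 hold if every $g^{\otimes n}$ is a homology isomorphism. This is automatic if $B$ is a bounded below complex of flat modules, or if $R$ is a field or a PID and $B$ is torsion free.*

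*Proof.* Applying $Hom(A^{\otimes m},-)$ to $g^{\otimes n}$ gives (H). In the cases listed, $B\otimes-$ preserves homology isomorphisms: filter $B$ by degree in the first case, and use the Künneth theorem in the second. Now $g^{\otimes n}$ is a composite of the homology isomorphisms $\mathbf 1_B^{\otimes i}\otimes g\otimes\mathbf 1_A^{\otimes(n-i-1)}$. ∎

In these cases the structure of $B$ transfers to $(RH,d+h)$, and to $H_*(B)$ itself when the homology is free. Our last example shows that the hypothesis on $g^{\otimes n}$ cannot be omitted.

**Example 2.** Let $R=\mathbb Z$, and define

$$B_2=\mathbb Ze\oplus\mathbb Za,\qquad B_1=\mathbb Zb,\qquad B_0=(\mathbb Z/2)c,\qquad de=0,\quad da=2b,\quad db=c.$$

Then $H_*(B)=\mathbb Ze$ is free. Give $B$ the zero product and the coproduct

$$\Delta e=a\otimes c,\qquad \Delta a=\Delta b=\Delta c=0 .$$

Since $d(a\otimes c)=2b\otimes c=0$, the coproduct is a chain map. Both sides of the associativity, coassociativity and Hopf relations vanish. Thus $B$ is an $A_\infty$-bialgebra with zero higher operations; the definition in [13] requires no unit or counit.

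The cycle $a\otimes c$ is not a boundary. The boundaries in $(B\otimes B)_2$ are generated by

$$2\,b\otimes b+a\otimes c,\qquad c\otimes a-2\,b\otimes b,\qquad e\otimes c,\qquad c\otimes e .$$

Define a homomorphism $(B\otimes B)_2\to\mathbb Z/4$ by sending $b\otimes b$ to $1$, sending $a\otimes c$ and $c\otimes a$ to $2$, and sending $e\otimes c$ and $c\otimes e$ to $0$. It kills all boundaries but does not kill $a\otimes c$.

Let $g:A\to B$ be any homology isomorphism with $A$ semifree, for instance the inclusion of $\mathbb Ze$. Then $H_2(A\otimes A)=0$. If $g$ extended to a morphism of $A_\infty$-bialgebras, relation (3.2) for $x=(1,2)$ would make $\Delta g$ chain homotopic to $(g\otimes g)\alpha_{(1,2)}$. The latter map is zero on $H_2(A)$. The former sends a generator to $[a\otimes c]\ne0$. Hence no such morphism exists.
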